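# Strict Stationarity Testing and GLAD Estimation of Double Autoregressive Models of Any Order, Uniformly in the Lyapunov Exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the double autoregressive model of arbitrary order, with possibly asymmetric innovations and no restriction on the top Lyapunov exponent. The global least absolute deviation estimator of the slope parameters and a residual-based estimator of the exponent are shown to be asymptotically normal, uniformly across the stationary, critical and explosive regimes. Random weighting estimates their distributions in all three. This gives tests of strict stationarity and of nonstationarity with uniformly correct asymptotic size and explicit local power. At exponent zero the process is null recurrent, and the estimator of the volatility intercept converges at rate $n^{1/4}$ to a mixed normal law.

## 1 Introduction

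Whether a conditionally heteroscedastic model has a strictly stationary solution is usually decided by the sign of a Lyapunov exponent. The size of a test of that sign is determined where the exponent vanishes, which is also where the dynamics are hardest to analyze. We consider this problem for the double autoregressive model of order $p$, or DAR($p$),

$$y_t=\sum_{i=1}^p\phi_iy_{t-i}+\eta_t\Big(\omega+\sum_{i=1}^p\alpha_iy_{t-i}^2\Big)^{1/2},\qquad t\ge1. \tag{1.1}$$

Here $\omega,\alpha_1,\dots,\alpha_p>0$, and the $\eta_t$ are i.i.d. copies of a variable $\eta$ with density $f$. Write $\theta=(\phi^T,\alpha^T,\omega)^T$ and $Y_t=(y_t,\dots,y_{t-p+1})^T$, and let $Y_0$ be fixed.

The relevant exponent was identified by Cline and Pu (2004). For $\mathbf y\in R^p$, put

$$s(\mathbf y)=\Big(\sum_i\alpha_i\mathbf y_i^2\Big)^{1/2},\qquad A_\theta(\mathbf y,e)=\big(\phi^T\mathbf y+e\,s(\mathbf y),\ \mathbf y_1,\dots,\mathbf y_{p-1}\big)^T.$$

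The recursion $\tilde Y_t=A_\theta(\tilde Y_{t-1},\eta_t)$ is (1.1) without $\omega$. Its direction $\tilde Y_t/\|\tilde Y_t\|$ is a Markov chain on the unit sphere $\mathbb S$, with kernel $Q$ and invariant law $\Pi$. The top Lyapunov exponent is

$$\gamma(\theta)=\gamma(\theta,f)=\int\ell\,d\Pi,\qquad \ell(u)=E\log\|A_\theta(u,\eta)\|. \tag{1.2}$$

For $p=1$ it equals

$$\frac{p_-E\log|\phi+\eta\sqrt\alpha|+p_+E\log|\phi-\eta\sqrt\alpha|}{p_++p_-},\qquad p_\pm=P(\phi\pm\eta\sqrt\alpha<0).$$

For symmetric $\eta$ this reduces to the exponent $E\log|\phi+\eta\sqrt\alpha|$ of Borkovec and Klüppelberg (2001). Cline and Pu proved geometric ergodicity for $\gamma<0$ and transience for $\gamma>0$.

Estimation in the stationary case is treated by Ling (2004, 2007) and Zhu and Ling (2013). Explosive first-order models are treated by Ling and Li (2008), Chen, Li and Ling (2014) and, for symmetric stable noise, Li, Tao, Yang and Zhang (2023). Francq and Zakoïan (2012, 2013) introduced stationarity tests based on an estimated exponent for GARCH(1,1) models.

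The closest work is Guo, Li and Li (2019), hereafter GLL. For $p=1$, symmetric $\eta$ and a fixed $\gamma\ne0$, they proved asymptotic normality of the global least absolute deviation estimator (GLADE) and of an estimator of $\gamma$. They left three cases open:

- $\gamma=0$ (their Remark 4);
- nonstationary models with $p\ge2$ (their Remark 5);
- asymmetric innovations (their Conclusion).

The first matters for their test, since its level is a statement about a point that their limit theorems exclude. We know of no later solution of these problems.

This paper settles the three cases together. Our first contribution is a limit theory for the GLADE for every $p$ and every $\gamma$, along arbitrary convergent parameter sequences. Our second is a test whose size and power are determined uniformly in the parameter. As a corollary, the statistic of GLL is asymptotically normal at the boundary.

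The proofs use Cline and Pu's idea of correcting $\log\|Y_t\|$ by a function of the direction. We show that the exact correction is Hölder continuous, which makes a drift argument in the style of Lamperti (1960) available at $\gamma=0$. Our use of occupation measures on a compactified state space comes from stochastic persistence theory; see Nguyen and Strickler (2020) for its critical case.

Section 2 treats the GLADE, Section 3 the exponent and the tests, and Section 4 concludes. Proofs are in the Appendix.

## 2 Global Least Absolute Deviation Estimation

### 2.1 Asymptotic Properties

Let $\sigma(\mathbf y)=\{\omega+s^2(\mathbf y)\}^{1/2}$, $\sigma_t(\theta)=\sigma(Y_{t-1})$ and $\eta_t(\theta)=(y_t-\phi^TY_{t-1})/\sigma_t(\theta)$. The GLADE $\hat\theta_n$ is a measurable minimizer over $\Theta$ of

$$\mathcal L_n(\theta)=\sum_{t=1}^n\{\log\sigma_t(\theta)+|\eta_t(\theta)|\}.$$

**Assumption 1.** $\eta$ has median zero, $E|\eta|=1$ and $\kappa=E\eta^2<\infty$.

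**Assumption 2.** $f$ is bounded, continuous and positive on $R$.

**Assumption 3.** $\Theta\subset R^p\times(0,\infty)^{p+1}$ is a product of compact intervals, and $\theta_0$ is an interior point.

Write $\gamma_0=\gamma(\theta_0)$. The letters $Z,Z'$ denote independent standard normal variables.

**Theorem 2.1.** *Suppose that Assumptions 1–3 hold and the true parameter is $\theta_0$.*

*(i) If $\gamma_0<0$, then $\{Y_t\}$ is positive Harris recurrent.*

*(ii) If $\gamma_0=0$, then $\{Y_t\}$ is null Harris recurrent. Its invariant measure $\nu$ can be normalized so that*

$$n^{-1/2}\sum_{t=1}^ng(Y_{t-1})\Rightarrow\nu(g)|Z|$$

*for every measurable $g$ with $|g(\mathbf y)|\le C(1+\|\mathbf y\|)^{-2}$.*

*(iii) If $\gamma_0>0$, then $n^{-1}\log\|Y_n\|\to\gamma_0$ a.s.*

*In particular, (1.1) has a nonanticipative strictly stationary solution if and only if $\gamma_0<0$.*

Part (i) and the transience in (iii) are due to Cline and Pu (2004), under slightly different conditions. Part (ii) is what the statistical theory has lacked.

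Let $\bar E=R^p\cup\mathbb S$ be the compact space obtained by adding a point at infinity in each direction. Define a probability $\mu_0$ on $\bar E$, a vector $\vartheta$ and a function $z$ according to the sign of $\gamma_0$.

- If $\gamma_0<0$, then $\mu_0$ is the stationary law at $\theta_0$, $\vartheta=\theta$, and $z(\mathbf y)=(\mathbf y_1^2,\dots,\mathbf y_p^2,1)^T/\sigma^2(\mathbf y)$.
- If $\gamma_0\ge0$, then $\mu_0$ is the law $\Pi$ at $\theta_0$, $\vartheta=(\phi^T,\alpha^T)^T$, and $z(\mathbf y)=(\mathbf y_1^2,\dots,\mathbf y_p^2)^T/\sigma^2(\mathbf y)$.

In both cases let $x(\mathbf y)=\mathbf y/\sigma(\mathbf y)$. The functions $x$ and $z$ extend continuously to $\bar E$. Evaluating them at $\theta_0$, put

$$\mathcal S(\mathbf y,e)=\begin{pmatrix}x(\mathbf y)\,\mathrm{sign}(e)\\ z(\mathbf y)(|e|-1)/2\end{pmatrix},\qquad \Gamma=\mathrm{diag}\Big\{2f(0)\mu_0(xx^T),\ \tfrac14\mu_0(zz^T)\Big\},$$

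$$\mathcal J=\Gamma^{-1}\Big\{\int E\,\mathcal S(\mathbf y,\eta)\mathcal S(\mathbf y,\eta)^T\,\mu_0(d\mathbf y)\Big\}\Gamma^{-1}.$$

**Theorem 2.2.** *Suppose that Assumptions 1–3 hold, and that the sample of size $n$ is generated at $\theta_n$, where $\theta_n\to\theta_0$. Then $\Gamma$ is positive definite and, for every value of $\gamma_0$,*

$$\sqrt n(\hat\vartheta_n-\vartheta_n)=\Gamma^{-1}\frac1{\sqrt n}\sum_{t=1}^n\mathcal S(Y_{t-1},\eta_t)+o_p(1)\Rightarrow N(0,\mathcal J).$$

**Theorem 2.3.** *Suppose that Assumptions 1–3 hold, the true parameter is $\theta_0$, and $\gamma_0=0$. Then*

$$\Big\{\sum_{t=1}^n\sigma_t^{-4}(\theta_0)\Big\}^{1/2}(\hat\omega_n-\omega_0)\Rightarrow N\big(0,4(\kappa-1)\big),$$

$$n^{1/4}(\hat\omega_n-\omega_0)\Rightarrow2\Big\{\frac{\kappa-1}{\nu(\sigma^{-4})}\Big\}^{1/2}\frac{Z'}{\sqrt{|Z|}}.$$

**Remark 1.** For $p=1$ and symmetric $\eta$, $\mathcal J$ is the matrix in Theorem 2.2 of GLL. Their explosive-case matrix $\mathrm{diag}\{\alpha_0/(4f^2(0)),\,4(\kappa-1)\alpha_0^2\}$ therefore holds at $\gamma_0=0$ as well. Theorem 2.3 shows that stationarity is not necessary for estimating the intercept.

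**Remark 2.** Francq and Zakoïan (2013) obtain asymptotic normality at the GARCH boundary under their Assumption A2, which in effect requires $E\sigma_t^{-2}=o(t^{-1/2})$. By Theorem 2.1(ii), that bound is false for model (1.1). The effect of the intercept has to be controlled through its estimator.

**Remark 3.** GLL impose positivity of $f$ only when estimating $\gamma$, whereas we use it throughout. It ensures that the direction chain has a single invariant law. The product form of $\Theta$ prevents an inconsistent $\hat\omega_n$ from constraining the other coordinates.

### 2.2 Variance Estimation

As in GLL, we use the random weighting of Jin, Ying and Wei (2001). Let $w_1,w_2,\dots$ be i.i.d., positive and independent of the data, with mean and variance one and all moments finite. Standard exponential weights qualify. Let $\hat\theta_n^*$ minimize $\sum_tw_t\{\log\sigma_t(\theta)+|\eta_t(\theta)|\}$ over $\Theta$.

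**Theorem 2.4.** *Under the conditions of Theorem 2.2, the conditional law of $\sqrt n(\hat\vartheta_n^*-\hat\vartheta_n)$ given the data converges weakly, in probability, to $N(0,\mathcal J)$.*

Inference on $(\phi,\alpha)$ thus requires no knowledge of the regime.

## 3 Strict Stationarity Testing

### 3.1 Consistent Estimator of $\gamma$

Let $\varphi$ be the standard normal density and $\hat\eta_t=\eta_t(\hat\theta_n)$. Define

$$\hat f_n(e)=\frac1n\sum_{t=1}^nn^{3/4}\varphi\{n^{3/4}(e-\hat\eta_t)\},\qquad \hat\gamma_n=\gamma(\hat\theta_n,\hat f_n). \tag{3.1}$$

Thus $\hat\gamma_n$ is the growth rate of the fitted recursion without intercept, driven by resampled residuals with a jitter of size $n^{-3/4}$. It is given by the formula after (1.2) when $p=1$, and can be computed by simulating that recursion for any $p$.

Define $\hat\gamma_n^*$ in the same way from $\hat\theta_n^*$ and its residuals, replacing the weights $1/n$ by $w_t/\sum_jw_j$.

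**Assumption 4.** $f$ is absolutely continuous, $\int f'^2<\infty$, and $\int|e|\log(2+|e|)|f'(e)|\,de<\infty$.

This holds for the normal, Laplace and Student densities, and whenever the Fisher information for location and scale is finite.

To describe the limit, set

$$h=\sum_{k\ge0}(Q^k\ell-\gamma),\qquad V(\mathbf y)=\log\|\mathbf y\|+h(\mathbf y/\|\mathbf y\|),\qquad v_u(e)=V\{A_\theta(u,e)\},$$

and let $I_1(u)=-\int v_uf'$ and $I_2(u)=-\int v_u(e)\{f(e)+ef'(e)\}\,de$. With all quantities evaluated at $\theta_0$, define

$$\psi(e)=\int\{v_u(e)-Ev_u(\eta)\}\,\Pi(du),\qquad \lambda(u)=\begin{pmatrix}I_1(u)\{x(u)-\mu_0(x)\}\\ \tfrac12I_2(u)\{z(u)-\mu_0(z)\}\end{pmatrix},$$

$$\zeta(\mathbf y,e)=\psi(e)+\Pi(\lambda)^T\Gamma^{-1}\mathcal S(\mathbf y,e),\qquad \sigma_\gamma^2(\theta_0)=\int E\zeta^2(\mathbf y,\eta)\,\mu_0(d\mathbf y).$$

**Theorem 3.1.** *Suppose that Assumptions 1–4 hold, and that the sample of size $n$ is generated at $\theta_n\to\theta_0$. Then $\sigma_\gamma(\theta_0)>0$ and, for every value of $\gamma_0$,*

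$$\sqrt n\{\hat\gamma_n-\gamma(\theta_n)\}=\frac1{\sqrt n}\sum_{t=1}^n\zeta(Y_{t-1},\eta_t)+o_p(1)\Rightarrow N\big(0,\sigma_\gamma^2(\theta_0)\big).$$

Draw $B_n\to\infty$ replicates of $\sqrt n\,\hat\gamma_n^*$. Let $\hat\sigma_\gamma$ be their interquartile range divided by $2\Phi^{-1}(3/4)$, where $\Phi$ is the standard normal distribution function.

**Theorem 3.2.** *Under the same conditions, the conditional law of $\sqrt n(\hat\gamma_n^*-\hat\gamma_n)$ given the data converges weakly, in probability, to $N(0,\sigma_\gamma^2(\theta_0))$. Moreover, $\hat\sigma_\gamma\to\sigma_\gamma(\theta_0)$ in probability.*

For $p=1$, the estimator of GLL is

$$\check\gamma_n=\frac1{2n}\sum_{t=1}^n\sum_\pm l_n\big(\hat\phi_n\pm\hat\eta_t\sqrt{\hat\alpha_n}\big),\qquad l_n(r)=\log|r|\cdot1\{n^{-2}\le|r|\le n^2\}.$$

**Corollary 3.1.** *Under the conditions of Theorem 3.1, if $p=1$ and $\eta$ is symmetric, then $\sqrt n(\check\gamma_n-\hat\gamma_n)=o_p(1)$.*

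### 3.2 Strict Stationarity Testing

Put $T_n=\sqrt n\,\hat\gamma_n/\hat\sigma_\gamma$ and $c_a=\Phi^{-1}(1-a)$. We reject stationarity when $T_n>c_a$. We reject the whole nonstationary hypothesis $\gamma\ge0$ when $T_n<-c_a$.

**Theorem 3.3.** *Suppose that Assumptions 1–4 hold, and let $\Theta_0$ be a compact subset of the interior of $\Theta$. Then, uniformly in $\theta\in\Theta_0$ and $r\in R$,*

$$P_\theta\big[\sqrt n\{\hat\gamma_n-\gamma(\theta)\}/\hat\sigma_\gamma\le r\big]=\Phi(r)+o(1),$$

$$P_\theta(\pm T_n>c_a)=\Phi\Big\{\pm\frac{\sqrt n\,\gamma(\theta)}{\sigma_\gamma(\theta)}-c_a\Big\}+o(1).$$

*If $\gamma$ vanishes somewhere in $\Theta_0$, the tests of $\gamma\le0$ and of $\gamma\ge0$ both have asymptotic size exactly $a$ over $\Theta_0$. Their power tends to one along all alternatives in $\Theta_0$ with $\sqrt n|\gamma(\theta_n)|\to\infty$.*

In particular, the intervals $\hat\gamma_n\pm c_{a/2}\hat\sigma_\gamma/\sqrt n$ have uniformly correct asymptotic coverage.

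## 4 Conclusion

A single procedure gives valid inference on $\phi$, $\alpha$ and $\gamma$ in a DAR model of any order, on both sides of the stationarity boundary and on it. The uniformity is in $\theta$, for a fixed innovation density. We do not claim semiparametric efficiency, and we do not cover zero volatility coefficients or an intercept in the conditional mean. Finite-sample performance has not been examined here.

## Appendix

Throughout, $\theta=\theta_n$ is the true parameter and is usually suppressed, while $\theta'$ is a trial value. The constants $c,C>0$ may change from line to line and do not depend on $n$. Put $R(\mathbf y)=1+\|\mathbf y\|$.

We write $E_{t-1}$ for expectation given $\{\eta_j,w_j:j<t\}$. It is always computed at a fixed $\theta'$, before an estimator is substituted.

The $p$-step transition density of $\{Y_t\}$ is continuous and positive. Hence the chain is Lebesgue irreducible, compact sets are small, and an invariant probability is unique and has a positive density if it exists.

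## A Proofs of Theorems

### A.1 Proof of Theorem 2.1

With $G$ and $D$ from Lemma B.2, write

$$G(Y_k)=G(Y_0)+M_k+L_k,\qquad L_k=\sum_{t\le k}D(Y_{t-1}). \tag{A.1}$$

Here $M$ is a martingale whose increments have bounded moments of every order.

If $\gamma_0<0$, then $D$ is bounded and $D\le\gamma_0/2$ outside a small set. Foster's criterion (Meyn and Tweedie, 1993, Theorem 11.3.4) gives (i).

If $\gamma_0\ge0$, then $D>0$ everywhere, so Lemma B.2 excludes an invariant probability. If $\gamma_0>0$, then $\inf D>0$. Since $M_n/n\to0$ a.s., (A.1) gives $\|Y_n\|\to\infty$. Hence $D(Y_n)\to\gamma_0$, and (iii) follows.

Let $\gamma_0=0$. By Lemmas B.2 and B.3,

$$\langle M\rangle_n/n\to\varsigma^2:=\int\mathrm{var}\{v_u(\eta)\}\,\Pi(du)>0$$

in probability. By the martingale functional central limit theorem, $n^{-1/2}M_{\lfloor n\cdot\rfloor}$ converges to a Brownian motion with variance $\varsigma^2$.

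Put $M_n^-=\max_{0\le k\le n}(-M_k)$. Since $G\ge0$ and $L$ is increasing, $L_n\ge M_n^--G(Y_0)$. For an upper bound, let $k$ be the last time up to $n$ with $G(Y_k)\le n^{1/4}$. Then $L_k\le n^{1/4}+M_n^-$. Also $D\le Ce^{-\beta G}$, so $L_n-L_k\le C+Cne^{-\beta n^{1/4}}$. Therefore

$$|L_n-M_n^-|\le n^{1/4}+C,\qquad L_n/\sqrt n\Rightarrow\varsigma|Z|,\qquad EL_n=O(\sqrt n), \tag{A.2}$$

where the last bound uses Doob's inequality.

By Lemma B.4, $L_n\le CK_n+o_p(\sqrt n)$, where $K_n$ counts visits to a fixed ball. That ball is thus visited infinitely often, a.s., from every starting point. So the chain is Harris recurrent, and it is null because it has no invariant probability.

The ratio ergodic theorem (Meyn and Tweedie, 1993, Theorem 17.3.2) states that $\sum g_1(Y_t)/\sum g_2(Y_t)\to\nu(g_1)/\nu(g_2)$ a.s. for $\nu$-integrable $g_1,g_2$ with $\nu(g_2)\ne0$. Balls have finite $\nu$-measure. If $\nu(D)$ were infinite, truncating $D$ would give $L_n/K_n\to\infty$, contradicting (A.2) and the bound on $L_n$ above.

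We may therefore normalize $\nu(D)=\varsigma$. Each $g$ in (ii) satisfies $|g|\le CD$, so

$$\sum_{t\le n}g(Y_{t-1})=\nu(g)M_n^-/\varsigma+o_p(\sqrt n). \tag{A.3}$$

This proves (ii). ∎

### A.2 Proof of Theorems 2.2 and 2.4

We work with the weighted criterion and allow $w_t\equiv1$, so that both estimators are covered at once.

Write $\delta=\vartheta'-\vartheta=(\delta_1^T,\delta_2^T)^T$, where $\delta_1=\phi'-\phi$. Put $d=\omega'-\omega$ if $\gamma_0\ge0$, and $d=0$ otherwise. At the true parameter, let $x_t=x(Y_{t-1})$, $z_t=z(Y_{t-1})$, $q_t=\sigma_t^{-2}$ and $\varepsilon_t=|\eta_t|-1$. Set

$$a_t=\delta_1^Tx_t,\qquad \rho_t=\sigma_t/\sigma_t(\theta')=(1+\delta_2^Tz_t+dq_t)^{-1/2},$$

$$S_n=\sum_{t\le n}q_t,\qquad N_n=\sum_{t\le n}q_t^2,\qquad m_n=EN_n.$$

Then $\eta_t(\theta')=\rho_t(\eta_t-a_t)$. The quantities $x_t,z_t,q_t,\rho_t,1/\rho_t$ are uniformly bounded. When $\gamma_0\ge0$, Lemmas B.3 and B.4 give

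$$m_n=o(n),\qquad S_n\le CN_n+o_p(\sqrt n). \tag{A.4}$$

The matrix $\Gamma$ is positive definite. For $\gamma_0<0$ this holds because $\mu_0$ has a density. For $\gamma_0\ge0$ it follows from Lemma B.1(a), because a nonzero linear form in the $\mathbf y_i$, or in the $\mathbf y_i^2$, cannot vanish a.e. on $[1,2]^p$.

*Step 1: decomposition.* Let

$$k(\rho)=\rho-1-\log\rho,\qquad r(e,a)=|e-a|-|e|+a\,\mathrm{sign}(e).$$

Then $|r(e,a)|\le2|a|1\{|e|\le|a|\}$. Since the median is zero, $\bar r(a)=Er(\eta,a)$ equals $f(0)a^2\{1+o(1)\}$ as $a\to0$, and $\bar r(a)\ge ca^2$ on bounded sets.

The criterion at $\theta'$ minus the criterion at $\theta$ is

$$H(\delta,d)=\sum_t\{k(\rho_t)+\rho_t\bar r(a_t)\}+\mathcal M(\delta,d)+\mathcal R(\delta,d),$$

where

$$\mathcal M=\sum_t\{(w_t-1)k(\rho_t)+w_t(\rho_t-1)\varepsilon_t-w_t\rho_ta_t\,\mathrm{sign}(\eta_t)\},$$

$$\mathcal R=\sum_t\rho_t\{w_tr(\eta_t,a_t)-\bar r(a_t)\}.$$

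Apply Lemma B.5 to $w_t\rho_tr(\eta_t,a_t)/(\|\delta_1\|+n^{-1})$. Its conditional second moment is at most $C\|\delta_1\|$. Uniformly over $\Theta$, for small $\epsilon>0$, we obtain

$$|\mathcal R|\le O_p(n^\epsilon)(\|\delta_1\|+n^{-1})\{1+(n\|\delta_1\|)^{1/2}\}=o_p(1)(1+n\|\delta\|^2). \tag{A.5}$$

Every derivative of $\mathcal M$ is a martingale with increments bounded by $C(1+w_t)(1+|\eta_t|)$. The bound gains a factor $q_t$ if the derivative involves $d$. On the box $\Theta$, Sobolev's inequality gives $\sup|g|^2\le C\sum_{|j|\le2p+1}\int|\partial^jg|^2$. Taking expectations yields

$$\sup\big(\|\nabla\mathcal M\|+\|\nabla^2\mathcal M\|\big)=O_p(\sqrt n),\qquad \sup\big(|\partial_d\mathcal M|+\|\nabla\partial_d\mathcal M\|\big)=O_p(\sqrt{m_n}). \tag{A.6}$$

Moreover $\mathcal M(0,0)=0$, and $\nabla_\delta\mathcal M(0,0)=-U_n+o_p(\sqrt n)$ with $U_n=\sum_tw_t\mathcal S(Y_{t-1},\eta_t)$.

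*Step 2: a preliminary bound.* Let $(\hat\delta,\hat d)$ be the minimizer and $X=\sqrt n\|\hat\delta\|$. We have $k(\rho_t)\ge c(\delta_2^Tz_t+dq_t)^2$ and $H(\hat\delta,\hat d)\le0$. Lemma B.3, (A.5) and (A.6) then give, with probability tending to one,

$$c(X^2+N_n\hat d^2)\le CX|\hat d|S_n/\sqrt n+O_p(1)(X+\sqrt{m_n}|\hat d|)+o_p(1)(1+X^2).$$

If $\gamma_0<0$, then $\hat d=0$ and $X=O_p(1)$.

If $\gamma_0\ge0$, then by (A.4) the first term on the right is at most $o_p(1)(X^2+N_n\hat d^2+X)$. Hence

$$X^2+N_n\hat d^2\le O_p(1)(1+\sqrt{m_n}|\hat d|).$$

Since $\hat d$ is bounded, $X^2=o_p(\sqrt n)$. Considering separately the cases $\sqrt{m_n}|\hat d|\le1$ and $\sqrt{m_n}|\hat d|>1$ gives $N_n|\hat d|=O_p(\sqrt{N_n}+\sqrt{m_n})$. With (A.4), in every regime,

$$\hat\delta=o_p(1),\qquad N_n|\hat d|=O_p(\sqrt{m_n}),\qquad S_n|\hat d|=o_p(\sqrt n). \tag{A.7}$$

*Step 3: expansion with $\hat d$ held fixed.* For $\delta\to0$, Taylor's formula gives

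$$k\{\rho_t(\delta,d)\}-k\{\rho_t(0,d)\}=\tfrac18(\delta_2^Tz_t)^2+O(\|\delta\|^3+\|\delta\||d|q_t),$$

$$\rho_t\bar r(a_t)=f(0)a_t^2+o(\|\delta\|^2)+O(\|\delta\|^2|d|q_t).$$

Combine these with (A.5)–(A.7) and Lemma B.3. For any random $\delta=o_p(1)$,

$$H(\delta,\hat d)-H(0,\hat d)=-\delta^TU_n+\tfrac n2\delta^T\Gamma\delta+o_p(1+n\|\delta\|^2).$$

Put $\delta^\circ=\Gamma^{-1}U_n/n=O_p(n^{-1/2})$. Because $\Theta$ is a box, $(\delta^\circ,\hat d)$ is admissible with probability tending to one. On that event,

$$0\ge H(\hat\delta,\hat d)-H(\delta^\circ,\hat d)=\tfrac n2(\hat\delta-\delta^\circ)^T\Gamma(\hat\delta-\delta^\circ)+o_p(1+n\|\hat\delta-\delta^\circ\|^2).$$

Consequently

$$\sqrt n\,\hat\delta=\Gamma^{-1}U_n/\sqrt n+o_p(1). \tag{A.8}$$

For $w_t\equiv1$, Theorem 2.2 follows from the martingale central limit theorem. The conditional variances converge by Lemma B.3, and Lindeberg's condition holds because $\|\mathcal S(\cdot,e)\|\le C(1+|e|)$.

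Subtracting the two versions of (A.8) gives

$$\sqrt n(\hat\vartheta_n^*-\hat\vartheta_n)=\Gamma^{-1}n^{-1/2}\sum_t(w_t-1)\mathcal S(Y_{t-1},\eta_t)+o_p(1).$$

The squares of the vectors $\mathcal S(Y_{t-1},\eta_t)$ are uniformly integrable. Hence their maximum norm is $o_p(\sqrt n)$, and their empirical second moment converges to $\Gamma\mathcal J\Gamma$. Lindeberg's theorem, applied conditionally on the data, proves Theorem 2.4. ∎

### A.3 Proof of Theorem 2.3

Since $q_t\le CD(Y_{t-1})$, (A.2) gives $ES_n+m_n=O(\sqrt n)$. By Theorem 2.1(ii), $N_n/\sqrt n\Rightarrow\nu(\sigma^{-4})|Z|$. Thus (A.7) yields $\hat d=O_p(n^{-1/4})$.

With probability tending to one, $\hat\omega_n$ is interior and satisfies

$$\sum_tq_t\rho_t^2(1-\rho_t|\eta_t-a_t|)=0.$$

Uniformly in $t$, we have $a_t=O_p(n^{-1/2})$ and $\rho_t=1-\hat dq_t/2+O_p(n^{-1/2})$. Therefore

$$0=\tfrac12\hat dN_n-\sum_tq_t\varepsilon_t+\tfrac32\hat d\sum_tq_t^2\varepsilon_t+O_p(n^{-1/2})\sum_tq_t(1+|\eta_t|).$$

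The last two terms are $O_p(1)$, so $\hat dN_n=2\sum_tq_t\varepsilon_t+O_p(1)$.

We now use a time change, as in Knight's theorem on orthogonal martingales. Note that $N_t$ is predictable, has bounded increments, and tends to infinity. Let

$$W_n(r)=n^{-1/4}\sum_{t\ge1}q_t\varepsilon_t1\{N_t\le r\sqrt n\}.$$

The martingale functional central limit theorem shows that $W_n$ converges to a Brownian motion with variance $\kappa-1$.

Consider any linear combination of finitely many values of $W_n$ and of $n^{-1/2}M_{\lfloor n\cdot\rfloor}$ on $[0,1]$. It is a martingale sum in $t$, and the cross terms in its conditional variance are $O(n^{-3/4}S_n)=o_p(1)$. Hence the two processes converge jointly to independent Brownian motions.

By (A.3), $N_n/\sqrt n$ is asymptotically a continuous functional of the second process alone. Finally, $n^{-1/4}\sum_{t\le n}q_t\varepsilon_t=W_n(N_n/\sqrt n)$. Both limits follow. ∎

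### A.4 Proof of Theorems 3.1 and 3.2

We keep the notation of A.2, again with general weights, and put $W=\sum_tw_t=n+O_p(\sqrt n)$. Let $\hat Q$ and $\hat\Pi$ be the kernel and invariant law of the direction chain for $(\hat\theta,\hat f)$. They exist because $\hat f$ is positive and continuous. Define

$$g_t(u,\theta')=\int V\big[A_{\theta'}\{u,\eta_t(\theta')+n^{-3/4}e\}\big]\varphi(e)\,de,$$

$$\Delta(u)=W^{-1}\sum_tw_t\{g_t(u,\hat\theta)-h(u)-\gamma\}.$$

Since $\hat\Pi\hat Qh=\hat\Pi h$, we have the exact identity

$$\hat\gamma-\gamma=\hat\Pi(\Delta)=\Pi(\Delta)+(\hat\Pi-\Pi)(\Delta). \tag{A.9}$$

Put $\tau_t=\|\delta\|+|d|q_t$. Let $\varpi$ be any bounded nondecreasing function with $\varpi(0+)=0$. At $\theta'=\hat\theta$, (A.7) and (A.8) give

$$\sum_t\tau_t=O_p(\sqrt n),\qquad \sum_t\tau_t\varpi(\tau_t)\le2n\|\hat\delta\|\varpi(2\|\hat\delta\|)+C|\hat d|S_n=o_p(\sqrt n). \tag{A.10}$$

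*Step 1: conditional means.* By (B.2),

$$g_t(u,\theta')=\int v_u\{(1+\tilde b_t)\eta_t+\tilde a_t+\bar\rho n^{-3/4}e\}\varphi(e)\,de,$$

where

$$\tilde a_t=\bar a-\bar\rho\rho_ta_t=\delta_1^T\{x(u)-x_t\}+O(\tau_t^2),$$

$$\tilde b_t=\bar\rho\rho_t-1=\tfrac12\delta_2^T\{z(u)-z_t\}-\tfrac12dq_t+O(\tau_t^2).$$

By Lemma B.1(d), for a function $\varpi$ as above,

$$E_{t-1}g_t-h(u)-\gamma=I_1(u)\tilde a_t+I_2(u)\tilde b_t+O\{\tau_t\varpi(\tau_t)+n^{-3/4}\}.$$

Sum over $t$, and use (A.7), (A.10) and Lemma B.3. At $\theta'=\hat\theta$, uniformly in $u$,

$$\sum_t\{E_{t-1}g_t-h(u)-\gamma\}=n\lambda(u)^T\hat\delta+o_p(\sqrt n). \tag{A.11}$$

*Step 2: a uniform bound on $\Delta$.* The vector $A_{\theta'}\{u,\eta_t(\theta')+n^{-3/4}e\}$ is Lipschitz in $(u,\theta')$ with constant $C(1+|\eta_t|+|e|)$. Its norm is at least $cn^{-3/4}|e-e_0|$ for some $e_0$ not depending on $e$.

By Lemma B.1(c), $g_t$ is therefore $\beta$-Hölder in $(u,\theta')$ with constant $Cn(1+|\eta_t|)$. All its moments are bounded, by (B.1) and because $\eta_t(\theta')$ has a bounded conditional density. Apply Lemma B.5 to $w_t\{g_t-h(u)-\gamma\}$, where $h$ is Hölder by Lemma B.1(c). With (A.11), this gives

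$$\sup_u|\Delta(u)|=O_p(n^{\epsilon-1/2})\quad\text{for every }\epsilon>0. \tag{A.12}$$

*Step 3: the linear term.* Apply Lemma B.5 to

$$\xi_t(\theta')=w_t\int\{g_t(u,\theta')-v_u(\eta_t)\}\,\Pi(du).$$

By Lemma B.1(c), Jensen's inequality and (A.10), at $\theta'=\hat\theta$,

$$\sum_tE_{t-1}\xi_t^2\le C\sum_t(\tau_t+n^{-3/4})^{2\beta}=O_p(n^{1-\beta}).$$

The centered sum of the $\xi_t$ is thus $o_p(\sqrt n)$. By (A.11),

$$\sqrt n\,\Pi(\Delta)=n^{-1/2}\sum_tw_t\psi(\eta_t)+\Pi(\lambda)^T\sqrt n\,\hat\delta+o_p(1). \tag{A.13}$$

In (A.11) and (A.13) we have replaced $\theta_n$ by $\theta_0$ in $\lambda$ and $\psi$. This is allowed because, by Lemma B.1, $\Pi$ converges in total variation, the $I_j$ converge uniformly, and $\psi(\eta)$ converges in $L^2$.

*Step 4: the quadratic term.* Let $\bar f$ be the average over $t$ of the conditional densities of $\eta_t(\theta')+n^{-3/4}Z$, evaluated at $\theta'=\hat\theta$. By Lemma B.1(d) and (A.10), $\|\bar f-f\|_1=O_p(n^{-1/2})$.

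Apply Lemma B.5 to $w_t\varphi[n^{3/4}\{e-\eta_t(\theta')\}]$, indexed by $(e/n,\theta')\in[-1,1]\times\Theta$. The conditional second moments sum to at most $Cn^{1/4}$. Hence

$$\sup_{|e|\le n}|W\hat f(e)/n-\bar f(e)|=O_p(n^{\epsilon-1/8}).$$

Now use $\|\hat f-f\|_1=2\int(f-\hat f)^+$ and split the integral at $|e|=n^{1/24}$. Since $E\eta^2<\infty$, we get $\|\hat f-f\|_1=O_p(n^{\epsilon-1/12})$. By (B.2) and Lemma B.1(a),(d),

$$\|\hat\Pi-\Pi\|_{TV}\le C\sup_u\|\hat Q(u,\cdot)-Q(u,\cdot)\|_{TV}\le C(\|\hat f-f\|_1+\|\hat\delta\|)=O_p(n^{\epsilon-1/12}).$$

Together with (A.12), this shows that the last term of (A.9) is $o_p(n^{-1/2})$.

*Step 5: conclusion.* From (A.8), (A.9) and (A.13),

$$\sqrt n(\hat\gamma-\gamma)=n^{-1/2}\sum_tw_t\zeta(Y_{t-1},\eta_t)+o_p(1).$$

The unconditional and conditional limit laws follow as at the end of A.2, because $|\zeta(\mathbf y,e)|\le|\psi(e)|+C(1+|e|)$ and $E\psi^2(\eta)<\infty$.

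By (B.1), $\psi(e)=\log|e|+O(1)$ as $|e|\to\infty$. So $\psi$ is not a.e. equal to a linear combination of $\mathrm{sign}(e)$ and $|e|-1$. Since $f>0$, we have $E\zeta^2(\mathbf y,\eta)>0$ for every $\mathbf y$, and hence $\sigma_\gamma(\theta_0)>0$.

Finally, the empirical distribution function of the $B_n$ centered replicates converges uniformly in probability to a continuous, strictly increasing limit. Its quartiles therefore converge, which proves the consistency of $\hat\sigma_\gamma$. ∎

### A.5 Proof of Theorem 3.3

The function $\sigma_\gamma$ is continuous. To see this, let $\theta^{(k)}\to\theta_0$. Choose increasing $n_k$ such that the law of $\sqrt{n_k}(\hat\gamma_{n_k}-\gamma)$ at $\theta^{(k)}$ is within $1/k$ of $N(0,\sigma_\gamma^2(\theta^{(k)}))$ in Lévy distance. By Theorem 3.1, these laws also converge to $N(0,\sigma_\gamma^2(\theta_0))$.

Every sequence in $\Theta_0$ has a subsequence along which $\theta_n$ converges and $\sqrt n\gamma(\theta_n)$ converges in $[-\infty,\infty]$. Along it, both displays follow from Theorems 3.1 and 3.2 and Slutsky's lemma. This proves uniformity. The statements on size and power follow from the second display. ∎

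### A.6 Proof of Corollary 3.1

Here $h=0$, $V=\log|\cdot|$ and $\Pi$ is uniform on $\{\pm1\}$. Thus

$$\check\gamma_n=n^{-1}\sum_t\int l_n\{A_{\hat\theta}(u,\hat\eta_t)\}\,\Pi(du).$$

Choose $l_n^-\le l_n\le l_n^+$ of the form $\chi(r)\log|r|$, where $0\le\chi\le1$ and $\chi=1$ for $2n^{-2}\le|r|\le n^2/2$. They can be taken with Lipschitz constants polynomial in $n$.

Replace $g_t$ by $l_n^\pm[A_{\theta'}\{u,\eta_t(\theta')\}]$. This differs from $v_u\{(1+\tilde b_t)\eta_t+\tilde a_t\}$ by $O(n^{-1}\log n)$ in conditional $L^2$ norm. Steps 1 and 3 of A.4 therefore apply to both choices and give the same expansion (A.13). The estimator $\check\gamma_n$ lies between the two. ∎

## B Lemmas with Proofs

Assumptions 1–3 are in force, and the constants in Lemmas B.1 and B.2 are uniform over $\Theta$. For $u\in\mathbb S$, put $e_u=-\phi^Tu/s(u)$, which is bounded. We use the elementary bounds

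$$c|e-e_u|\le\|A(u,e)\|\le C(1+|e|),\qquad \|A(\mathbf y,e)-A(\mathbf y',e)\|\le C(1+|e|)\|\mathbf y-\mathbf y'\|. \tag{B.1}$$

Because $f$ is bounded and $\kappa<\infty$, Hölder's inequality gives $\sup_eE\{(1+|\eta|)^{1/2}|\eta-e|^{-1/2}\}<\infty$. We also use the identity

$$A_{\theta'}(u,e)=A_\theta(u,\bar a+\bar\rho e),\qquad \bar a=(\phi'-\phi)^Tu/s_\theta(u),\quad \bar\rho=s_{\theta'}(u)/s_\theta(u). \tag{B.2}$$

Write $\mathrm{dist}(\mathbf y,\mathbf y')=\|\mathbf y-\mathbf y'\|/\min(\|\mathbf y\|,\|\mathbf y'\|)$.

**Lemma B.1.**

*(a) We have $Q^p(u,\cdot)\ge c\nu_0$, where $\nu_0$ is the law of the direction of a uniform point of $[1,2]^p$. If $\Pi'$ is invariant for another kernel $Q'$, then*

$$\|\Pi'-\Pi\|_{TV}\le C\sup_u\|Q'(u,\cdot)-Q(u,\cdot)\|_{TV}.$$

*(b) The function $h$ is bounded and $Ev_u(\eta)=h(u)+\gamma$. As functions of $\theta$, $\gamma$ is continuous, $\Pi$ is continuous in total variation, and $h$ is continuous in supremum norm.*

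*(c) For some $\beta\in(0,1/4]$, $|V(\mathbf y)-V(\mathbf y')|\le C\,\mathrm{dist}(\mathbf y,\mathbf y')^\beta$. For $a\in R$ and $1+b$ in a compact subset of $(0,\infty)$,*

$$E|v_u\{(1+b)\eta+a\}-v_u(\eta)|^2\le C(|a|+|b|)^{2\beta}.$$

*(d) Suppose also that Assumption 4 holds. Let $f_{a,b}$ be the density of $(1+b)\eta+a$, and put $F_u(a,b)=\int v_uf_{a,b}$. Uniformly in $u$, and for $(a,1+b)$ in a compact subset of $R\times(0,\infty)$:*

- *$\|f_{a,b}-f\|_1\le C(|a|+|b|)$;*
- *$|F_u(a+a',b)-F_u(a,b)|\le C|a'|$ for all real $a'$;*
- *$F_u(a,b)=F_u(0,0)+aI_1(u)+bI_2(u)+o(|a|+|b|)$ as $(a,b)\to0$.*

*The $I_j$ are bounded, and continuous in $\theta$ uniformly in $u$.*

*Proof.* (a) Start $\tilde Y$ at $u$. On the event that its next $p$ new coordinates lie in $[1,2]$, all conditional locations are bounded and all conditional scales lie in $[c,C]$. So the density of $\tilde Y_p$ is bounded below on $[1,2]^p$.

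This Doeblin condition gives $\|Q^k(u,\cdot)-\Pi\|_{TV}\le C\varrho^k$ for some $\varrho<1$. The perturbation bound follows from $\Pi'-\Pi=\sum_{k\ge0}\Pi'(Q'-Q)Q^k$.

(b) By (B.1), $\ell$ is bounded. The series for $h$ therefore converges geometrically and solves $h-Qh=\ell-\gamma$.

By (B.2) and the $L^1$ continuity of affine changes of variable, $Q(u,\cdot)$ is continuous in $\theta$ in total variation, uniformly in $u$. The function $\ell$ is continuous in $\theta$ in supremum norm, by (B.1), (B.2) and $|\log\|\mathbf y\|-\log\|\mathbf y'\||\le\mathrm{dist}(\mathbf y,\mathbf y')^{1/2}$. The remaining claims follow from (a).

(c) By (B.1) and homogeneity, there is $C_1\ge2$ such that

$$E\,\mathrm{dist}\{A(\mathbf y,\eta),A(\mathbf y',\eta)\}^{1/2}\le C_1\,\mathrm{dist}(\mathbf y,\mathbf y')^{1/2}.$$

Let $V_k(\mathbf y)=E(\log\|\tilde Y_k\|\mid\tilde Y_0=\mathbf y)-k\gamma$, so that $|V-V_k|\le C\varrho^k$. With $r=\mathrm{dist}(\mathbf y,\mathbf y')$, iteration gives

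$$|V(\mathbf y)-V(\mathbf y')|\le C_1^kr^{1/2}+C\varrho^k.$$

For $r\le1$, take $k=\lfloor\log(1/r)/(4\log C_1)\rfloor$. For $r>1$, the left side is at most $\log(1+r)+C$. This proves the first bound. The second follows from it and (B.1), since $2\beta\le1/2$.

(d) Use the norm

$$\|g\|_*=\int\log(2+|e|)|g(e)|\,de+\Big\{\int g^2(e)(1+|e|)^{-2}de\Big\}^{1/2}.$$

Since $|v_u(e)|\le C+|\log|e-e_u||$, we have $|\int v_ug|\le C\|g\|_*$. Affine changes of variable are locally uniformly bounded in this norm. They are also strongly continuous, by density of the continuous functions with compact support.

The functions $f$, $f'$ and $ef'(e)$ have finite norm. Hence $(a,b)\mapsto f_{a,b}$ is continuously differentiable in norm, with partial derivatives $-f'$ and $-(f+ef')$ at zero. This gives the three bounds, except for the case $|a'|>1$, which follows from $|F_u(a,b)|\le C\log(2+|a|)$. Continuity of $I_j$ follows from (b), (B.2) and strong continuity. ∎

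**Lemma B.2.** *There is a function $G=G_\theta\ge0$ with $|G-\log R|\le C$ and the following properties. Given $Y_0=\mathbf y$, the increment $G(Y_1)-G(\mathbf y)$ has uniformly bounded moments of every order. Its mean $D(\mathbf y)$ and its variance extend continuously to $\Theta\times\bar E$. Their values at $u\in\mathbb S$ are $\gamma$ and $\mathrm{var}\{v_u(\eta)\}>0$. Moreover,*

$$|D-\gamma|\le CR^{-\beta},\qquad\text{and}\qquad D\ge cR^{-\beta}\ \text{ if }\gamma\ge0.$$

*Every invariant probability $\pi$ on $R^p$ satisfies $\pi(D)=0$.*

*Proof.* Let $\|\mathbf y\|\ge1$, $u=\mathbf y/\|\mathbf y\|$ and $v=V(\mathbf y)$. Then

$$J:=V(Y_1)-v=v_u\{(1+b)\eta\}-h(u),\qquad 1+b=\sigma(\mathbf y)/s(\mathbf y)=1+O(\|\mathbf y\|^{-2}).$$

Lemma B.1, (B.1) and the unbounded support of $f$ give

$$|EJ-\gamma|\le Ce^{-\beta v},\qquad Ee^{|J|/2}\le C,\qquad P(J\ge1)\ge c. \tag{B.3}$$

For a large constant $K$, let $g(v)=0$ for $v\le K$ and $g(v)=\int_0^{v-K}(1-e^{-\beta r})\,dr$ for $v>K$. Put $G=g(V)$ and $G(0)=0$. The function $g$ is convex and 1-Lipschitz, and $0\le1-g'(r)\le e^{-\beta(r-K)}$ for all real $r$.

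For $v\ge K$, convexity and (B.3) give

$$D(\mathbf y)\ge g'(v)EJ+ce^{-\beta(v-K)}P(J\ge1)\ge\gamma g'(v)+(ce^{\beta K}-C)e^{-\beta v},$$

with constants independent of $K$. Fix $K$ so that $ce^{\beta K}-C\ge1$. On the bounded set where $G=0$, we have $D=EG(Y_1)\ge c$. This proves the lower bound on $D$.

For $v\ge K$ we also have

$$|g(v+J)-g(v)-J|\le C|J|e^{\beta|J|}e^{-\beta v},$$

which gives the bound on $|D-\gamma|$. The moment bounds follow from (B.3) and, on bounded sets, from $G(Y_1)\le C+\log(1+|\eta_1|)$.

The increment is $L^2$-continuous in $(\theta,\mathbf y)$. As $\|\mathbf y\|\to\infty$, it is uniformly close in $L^2$ to $v_u(\eta_1)-h(u)$. By Lemma B.1, the latter is $L^2$-continuous in $(\theta,u)$, and it is nondegenerate because it is unbounded. This gives the continuous extensions.

Finally, under $\pi$ the variable $G(Y_1)\wedge k-G(Y_0)\wedge k$ has mean zero. It is dominated by the integrable variable $|G(Y_1)-G(Y_0)|$. Letting $k\to\infty$ gives $\pi(D)=0$. ∎

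**Lemma B.3.** *If $\theta_n\to\theta_0$, then $n^{-1}\sum_{t=1}^ng(Y_{t-1})\to\mu_0(g)$ in probability for every continuous $g$ on $\bar E$.*

*Proof.* Identify $\bar E$ with the closed unit ball through $\xi=\mathbf y/(1+\|\mathbf y\|^2)^{1/2}$, and put $q=1-\|\xi\|^2$. One step of the chain maps $\xi$ to $a/(q+\|a\|^2)^{1/2}$, where

$$a=\big(\phi^T\xi+\eta\{\omega q+s^2(\xi)\}^{1/2},\ \xi_1,\dots,\xi_{p-1}\big)^T.$$

On the boundary, this formula defines the direction chain. At each $(\theta,\xi)$, the map is continuous for all but at most one value of $\eta$. So the extended kernel $P_\theta$ is Feller, jointly in $(\theta,\xi)$.

The empirical measures $\mu_n$ of $Y_0,\dots,Y_{n-1}$ are tight as random measures on $\bar E$. Let $\mu$ be a subsequential limit in law. For continuous $g$, the martingale variance bound gives $\mu_n(P_{\theta_n}g-g)=O_p(n^{-1/2})$. Hence $\mu$ is a.s. invariant for $P_{\theta_0}$.

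Both $R^p$ and $\mathbb S$ are absorbing. Thus $\mu=(1-b)\pi+b\Pi$ for some random $b\in[0,1]$, where $\pi$ is the invariant probability on $R^p$ if $b<1$.

If $\gamma_0\ge0$, Lemma B.2 excludes such a $\pi$, so $b=1$. If $\gamma_0<0$, then (A.1) and $G\ge0$ give $\mu_n(D_{\theta_n})\ge-o_p(1)$. Therefore $0\le\mu(D_{\theta_0})=b\gamma_0$, and $b=0$. ∎

**Lemma B.4.** *Let $\theta_n\to\theta_0$ with $\gamma_0\ge0$. There are $\epsilon\in(0,\beta]$ and a ball $\mathcal K$, not depending on $Y_0$, such that*

$$\sum_{t=1}^nR(Y_{t-1})^{-\epsilon}\le C\sum_{t=1}^n1\{Y_{t-1}\in\mathcal K\}+o_p(\sqrt n).$$

*If $\gamma_0=0$, one can take $\epsilon=\beta$.*

*Proof.* Let $B=\min(1,e^{-\epsilon V})$ with $B(0)=1$, so that $B$ is comparable to $R^{-\epsilon}$. By (B.3), for large $v=V(\mathbf y)$,

$$P_\theta B(\mathbf y)/B(\mathbf y)=Ee^{-\epsilon J}+O(e^{-v/4}).$$

If $\gamma_0>0$, take $\epsilon$ small and use $Ee^{-\epsilon J}\le1-\epsilon EJ+C\epsilon^2$. If $\gamma_0=0$, take $\epsilon=\beta$ and use

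$$Ee^{-\epsilon J}\ge1-\epsilon EJ+(e^{-\epsilon}-1+\epsilon)P(J\ge1).$$

In either case there are a fixed sign and a ball $\mathcal K$ such that, for large $n$,

$$\pm(P_{\theta_n}B-B)\ge cB-C1_{\mathcal K}.$$

Sum this inequality along the path. The telescoping term is bounded by one. The martingale $\sum_t\{B(Y_t)-P_{\theta_n}B(Y_{t-1})\}$ has variance at most $\sum_tEB^2(Y_t)$, which is $o(n)$ by Lemma B.3. ∎

**Lemma B.5.** *Let $\xi_t(\lambda)$, $t\le n$, be adapted variables indexed by a fixed bounded Euclidean set. Suppose that their moments of each order are bounded uniformly in $n,t,\lambda$. Suppose also that*

$$|\xi_t(\lambda)-\xi_t(\lambda')|\le n^CH_t\|\lambda-\lambda'\|^\beta,\qquad \sup_{n,t}EH_t^2<\infty.$$

*Put $\mathcal V(\lambda)=\sum_tE_{t-1}\xi_t^2(\lambda)$. Then, for every $\epsilon>0$,*

$$\sup_\lambda\frac{|\sum_t\{\xi_t(\lambda)-E_{t-1}\xi_t(\lambda)\}|}{1+\mathcal V(\lambda)^{1/2}}=O_p(n^\epsilon).$$

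*Proof.* Rosenthal's inequality (Hall and Heyde, 1980, Theorem 2.12) states that martingale differences $d_t$ satisfy, for $k\ge2$,

$$E\Big|\sum d_t\Big|^k\le C_k\Big\{E\Big(\sum E_{t-1}d_t^2\Big)^{k/2}+\sum E|d_t|^k\Big\}.$$

Fix $\lambda$ and an integer $j\ge0$. Stop the martingale just before the predictable sum defining $\mathcal V$ exceeds $4^j$. The stopped sum has $k$th absolute moment at most $C_k(2^{jk}+n)$. Also, $P(\mathcal V>n^2)\le C_kn^{-k}$.

Split according to the first $j$ with $\mathcal V\le4^j$. Markov's inequality then shows that the ratio exceeds $n^\epsilon$ with probability at most $C_k(n^{1-k\epsilon}\log n+n^{-k})$. Since $k$ is arbitrary, a union bound covers any net of polynomial size.

Both the numerator and $\mathcal V^{1/2}$ are $\beta$-Hölder in $\lambda$, with constants $O_p(n^{C+1})$. A sufficiently fine polynomial net therefore gives the bound for all $\lambda$. ∎
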